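\documentclass[aps,prx,onecolumn,11pt,amsmath,amssymb]{revtex4-2}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Thermodynamic Correlation Bounds for Markov-Jump Processes under Arbitrary Driving:\\ Optimal Inference from Jump-Discounted Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermodynamic correlation bounds detect dissipation in signals that carry no mean current. They are known for constant transition rates, and Stutzer, Dieball, and Godec left open their extension to time-dependent driving. We settle this question for Markov-jump processes. We show that the existing bound fails under driving by an arbitrarily large factor. We then introduce pathwise observables that are discounted at every observed jump, and prove an inequality for their fluctuations that holds for any protocol, initial condition, and duration. It needs neither knowledge of the protocol nor a response measurement. It yields a correlation bound for driven systems, and bounds in terms of the variances and serial correlations of waiting times. The latter equal the infimum of the entropy production rate over all periodically driven models compatible with the data, for any network of observed states and arbitrarily far from equilibrium. In particular, waiting times with squared coefficient of variation $C\ll1$ have a minimal cost of about $\ln(2/C)$ per observed jump. Finally, if the response to a state-dependent protocol speed is measured, a single inequality for driven systems contains the correlation uncertainty relation, the transport bound, and the transient correlation bound.
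\end{abstract}

\maketitle

\section{Introduction}

Most experiments on small systems resolve a few coarse states, each of which lumps many microscopic ones. Thermodynamic inequalities turn the statistics of such a record into lower bounds on entropy production. Three prominent families are the thermodynamic uncertainty relation (TUR) \cite{BS15,Gingrich} with its correlation version (CTUR) \cite{DS21}, the transport bound \cite{DG24}, and the correlation bound \cite{DGS,DG25}. Stutzer, Dieball, and Godec \cite{SDG} derived all three for Markov-jump processes (MJP) from one stochastic calculus. They extended the first two to time-dependent driving, but noted that their proof of the third does not carry over.

This gap matters because the correlation bound is the only one of the three that is informative for a stationary signal without mean currents, such as a molecule blinking between two levels. Other bounds for such signals use correlation times \cite{Accel}, waiting-time fluctuations \cite{SD21}, or time-symmetric counts \cite{PC}, and they also assume constant rates. The methods available for driven systems need further input. The driven TUR \cite{KS} and its recent extension to general counting observables \cite{BSM} involve the response to the protocol speed. The waiting-time estimators of Refs.~\cite{HFB,MDMS} use individually resolved microscopic transitions. The correlation-based estimator of Ref.~\cite{RMS} applies to driven systems at vanishing lag, where it requires net fluxes between observed states.

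There are reasons to doubt that anything can be inferred without such input. Externally driven clocks can be arbitrarily precise at vanishing cost \cite{BS16}, and a hidden pump can imitate a biased transition reversibly \cite{EP}. Here we show that driving does destroy the correlation bound of Ref.~\cite{SDG}, but that an optimal replacement exists. The new idea is to discount the future of an observable by a fixed factor at each observed jump. The fluctuations of the discounted observable then constrain the dissipation on the observed transitions themselves, which no protocol can remove.

Section~\ref{sec:summary} collects the results. Section~\ref{sec:theory} introduces the observables, and Sec.~\ref{sec:bounds} derives the bounds. Section~\ref{sec:saturation} establishes their optimality and the failure of the undiscounted bound. Section~\ref{sec:response} treats response measurements, and Sec.~\ref{sec:outlook} gives an outlook. Lemmas and constructions are proved in Appendix~\ref{app}.

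\section{Summary of Main Results}\label{sec:summary}

We set $k_{\rm B}=1$. All bounds involve the convex, nondecreasing function
\begin{equation}
\Psi(u)=2\sqrt u\,\operatorname{artanh}\sqrt u=\sum_{j\ge1}\frac{2u^j}{2j-1}\ \ge\ 2u ,\qquad 0\le u<1,
\end{equation}
extended by $\Psi(u)=0$ for $u<0$ and $\Psi(1)=\infty$. Let $\tau_k$ be the times of the observed jumps. We write $\Delta S_{\rm vis}\le\Delta S_{\rm tot}$ for the entropy produced during $[0,t]$ on the microscopic edges that cause them.

\subsection*{Correlation bound under arbitrary driving}

Let $V$ be a state function and $\kappa_k$ the increment of an observed current at the $k$th jump, for instance the change of a signal $z$. Choose any length $\ell\ge\max|\kappa|$ and set $\gamma_k=1-\kappa_k^2/\ell^2$. Define
\begin{equation}
F_\tau=\int_\tau^t\rmd s\,V_s\prod_{\tau<\tau_k<s}\gamma_k
\end{equation}
and the measurable averages
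\begin{equation}
R=\Big\langle\sum_k\kappa_kF_{\tau_k}\Big\rangle,\quad
N=\var(F_0)+\Big\langle\sum_k(1-\gamma_k^2)F_{\tau_k}^2\Big\rangle,\quad
D=\Big\langle\sum_k\frac{\kappa_k^2}{1-\kappa_k^2/(2\ell^2)}\Big\rangle .
\label{RND}
\end{equation}
Let $n$ be the mean number of jumps with $\kappa_k\ne0$. For every protocol, initial condition, and $t$ with $N,n>0$, we prove
\begin{equation}
\Delta S_{\rm tot}\ \ge\ \Delta S_{\rm vis}\ \ge\ n\,\Psi\!\left(\frac{4R^2/N-D}{2\ell^2n}\right)\ \ge\ \frac1{\ell^2}\left(\frac{4R^2}{N}-D\right).
\label{CB}
\end{equation}
This is a special case of the general inequality~\eqref{master}. The last expression has the structure of the known correlation bound: a squared covariance over a variance, minus a short-time fluctuation scale. The range of the observable no longer enters.

The discount is necessary. Without it, driving can keep this difference extensive while the entropy production rate tends to zero.

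\subsection*{Least dissipation compatible with waiting times}

Consider a periodic steady state with entropy production rate $\sigma$. Let $t_k=\tau_{k+1}-\tau_k$ be the waiting times and $\mu$ their mean. For $|\gamma|<1$ put
\begin{equation}
\cF(\gamma)=\frac1{\mu^2}\sum_{j\in\mathbb Z}\gamma^{|j|}\cov(t_0,t_j),\qquad \nu=\frac{1-\gamma}{1+\gamma}.
\end{equation}
Then
\begin{equation}
\sigma\mu\ \ge\ \Psi\!\left(\frac{1-\cF(\gamma)}{1+\nu\cF(\gamma)}\right).
\label{WT}
\end{equation}
For every $\gamma$, every $\cF(\gamma)>0$, and every observed network without mean currents, the right-hand side is the infimum of $\sigma\mu$ over periodically driven models. Equation~\eqref{sigmastar} gives the infimum when mean currents are present, and also when the dwell-time mean and variance of each observed state are prescribed.

At $\gamma=0$, $\cF$ is the squared coefficient of variation $C$ of the waiting times, and the minimal cost per jump approaches $\ln(2/C)$ as $C\to0$. For constant rates it grows as $2/C$ \cite{PC}. External driving thus makes precise timing much cheaper, but never free.

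\subsection*{Unification through response}

Dissipation on hidden edges becomes accessible if the protocol can be run at a speed that depends on the observed state. Inequality~\eqref{resp} bounds the corresponding response for arbitrary driving. It contains the CTUR, transport bound, and transient correlation bound of Ref.~\cite{SDG} as special cases.

\section{Theory}\label{sec:theory}

\subsection{Dynamics and Entropy Production}

Let $x_\tau$ be an MJP on a finite set of states that are even under time reversal. The rates $r_{xy}(\tau)$ are bounded and piecewise continuous, and $r_{xy}(\tau)>0$ if and only if $r_{yx}(\tau)>0$. The initial distribution is arbitrary. With state probabilities $p_x(\tau)$, we define the flux, traffic, and bias of an edge by
\begin{equation}
a_{xy}=p_xr_{xy},\qquad T_{xy}=a_{xy}+a_{yx},\qquad Z_{xy}=\frac{a_{xy}-a_{yx}}{T_{xy}},
\end{equation}
and omit edges with $T_{xy}=0$ from all sums. The total entropy production is
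\begin{equation}
\Delta S_{\rm tot}=\int_0^t\rmd\tau\sum_{x<y}(a_{xy}-a_{yx})\ln\frac{a_{xy}}{a_{yx}}
=\int_0^t\rmd\tau\sum_{x<y}T_{xy}\Psi(Z_{xy}^2).
\end{equation}
Some edges are \emph{visible}, meaning that jumps along them are registered in both directions. The others are \emph{hidden}. We write $\sum^{\rm vis}_{x<y}$ for sums over visible edges, and $\Delta S_{\rm vis}$ for their share of $\Delta S_{\rm tot}$. Many visible edges may produce the same observed event, so $\Delta S_{\rm vis}$ cannot be obtained by counting jumps.

\subsection{Jump-Discounted Observables}

Choose a state function $V_x(\tau)$, jump weights $w_{xy}(\tau)$ of any symmetry, and discount factors $\gamma_{xy}(\tau)=\gamma_{yx}(\tau)\in[-1,1]$. On hidden edges we set $w=0$ and $\gamma=1$. All weights are bounded and piecewise continuous in time. With the jump increments $\rmd n_{xy}$ of Ref.~\cite{SDG}, define
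\begin{equation}
F_\tau=\int_{s\in(\tau,t]}\Gamma(\tau,s)\Big[V_{x_s}(s)\,\rmd s+\sum_{x\ne y}w_{xy}(s)\,\rmd n_{xy}(s)\Big],
\qquad \Gamma(\tau,s)=\prod_{\tau<\tau_k<s}\gamma_k .
\label{F}
\end{equation}
A subscript $k$ denotes the value of an edge quantity at the $k$th visible jump. For $\gamma\equiv1$, $F_0$ is an ordinary density, current, or count.

We also choose reference values $m_{xy}(\tau)$, which serve as guesses for $F$ just after a jump $x\to y$. The scatter of $F$ around them is
\begin{equation}
\cN=\var(F_0)+\Big\langle\sum_k(1-\gamma_k^2)(F_{\tau_k}-m_k)^2\Big\rangle .
\end{equation}
If $V,w,\gamma,m$ depend only on observed quantities, $\cN$ can be computed from the recorded trajectories.

\subsection{Variance Lemma}

Let $h_x(\tau)=\langle F_\tau\,|\,x_\tau=x\rangle$. A jump $x\to y$ changes the expected value of the observable by
\begin{equation}
g_{xy}=w_{xy}+\gamma_{xy}h_y-h_x ,
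\end{equation}
and $h$ solves the backward equation
\begin{equation}
-\partial_\tau h_x=V_x+\sum_{y\ne x}r_{xy}g_{xy},\qquad h_x(t)=0 .
\label{backward}
\end{equation}
In Appendix~\ref{app:lemma} we prove the \emph{variance lemma}
\begin{equation}
\cN=\var[h_{x_0}(0)]+\int_0^t\rmd\tau\sum_{x\ne y}a_{xy}\Big[g_{xy}^2+(1-\gamma_{xy}^2)(h_y-m_{xy})^2\Big].
\label{lemma}
\end{equation}
For $\gamma\equiv1$ this is the standard martingale decomposition of the variance, which underlies recent finite-time fluctuation-response relations \cite{AE,VVBS}. Variance recursions for discounted rewards go back to Sobel \cite{Sobel}. For our purpose the essential part is the second term in the bracket. It controls the values of $h$ at the two ends of a visible edge, whereas the undiscounted identity controls only their difference.

\section{Thermodynamic Bounds under Arbitrary Driving}\label{sec:bounds}

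\subsection{General Inequality}

On each visible edge define
\begin{equation}
d_{xy}=w_{xy}+\gamma_{xy}m_{xy}-m_{yx},\qquad
K_{xy}=d_{xy}^2+d_{yx}^2+2\gamma_{xy}d_{xy}d_{yx}\ \ge0 .
\end{equation}
These numbers depend only on the chosen weights. Fix an edge and a time, and put
\begin{equation}
\eta=h_y-m_{xy},\qquad \eta'=h_x-m_{yx},\qquad \zeta=\gamma_{xy}+i\sqrt{1-\gamma_{xy}^2}.
\end{equation}
Then $g_{xy}=d_{xy}+\gamma_{xy}\eta-\eta'$ and $g_{yx}=d_{yx}+\gamma_{xy}\eta'-\eta$. Since $|\zeta|=1$, the brackets in Eq.~\eqref{lemma} for $x\to y$ and $y\to x$ equal $|P|^2$ and $|P'|^2$, where
\begin{equation}
P=d_{xy}+\zeta\eta-\eta',\qquad P'=\zeta\,(d_{yx}+\bar\zeta\eta'-\eta).
\end{equation}
The unknown function $h$ cancels from their sum: $P+P'=d_{xy}+\zeta d_{yx}$, so $|P+P'|^2=K_{xy}$. Therefore
\begin{equation}
a_{xy}|P|^2+a_{yx}|P'|^2=\frac{a_{xy}a_{yx}|P+P'|^2+|a_{xy}P-a_{yx}P'|^2}{T_{xy}}
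\ \ge\ \frac14T_{xy}(1-Z_{xy}^2)K_{xy}.
\label{edge}
\end{equation}
Dropping the nonnegative contributions of the hidden edges and of the initial condition in Eq.~\eqref{lemma} gives
\begin{equation}
4\cN\ \ge\ \int_0^t\rmd\tau\sum_{x<y}^{\rm vis}T_{xy}(1-Z_{xy}^2)K_{xy}.
\label{core}
\end{equation}

Let $Q=\langle\sum_kK_k\rangle=\int_0^t\rmd\tau\sum^{\rm vis}_{x<y}T_{xy}K_{xy}$, assumed positive, and let $K_{\max}$ be an upper bound on $K$. Equation~\eqref{core} says that the mean of $Z^2$ under the normalized weight $TK/Q$ is at least $1-4\cN/Q$. We use $T\ge TK/K_{\max}$ in $\Delta S_{\rm vis}$ and apply Jensen's inequality to $\Psi$, as in Ref.~\cite{VVH}. This yields our central result,
\begin{equation}
\boxed{\ \Delta S_{\rm tot}\ \ge\ \Delta S_{\rm vis}\ \ge\ \frac{Q}{K_{\max}}\,\Psi\!\left(1-\frac{4\cN}{Q}\right).\ }
\label{master}
\end{equation}

The proof of the correlation bound in Ref.~\cite{SDG} transfers a time derivative between the two arguments of the propagator, which requires constant rates. Equation~\eqref{edge} concerns one edge at one time, so no such step occurs here.

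\subsection{Correlation Bound}

Let $\kappa_{xy}=-\kappa_{yx}$ be constant in time, and treat edges with $\kappa_{xy}=0$ as hidden. On the others choose
\begin{equation}
w=0,\qquad \gamma=1-\frac{\kappa^2}{\ell^2},\qquad m=\frac{c\,\kappa}{1-\gamma^2},
\end{equation}
with $c$ real. Then $d_{xy}=-d_{yx}=c\kappa_{xy}/(1-\gamma_{xy})$, so $K=2c^2\ell^2$ on every visible edge. Using
\begin{equation}
\frac{\kappa^2}{1-\gamma^2}=\frac{\ell^2}{2}+\frac14\,\frac{\kappa^2}{1-\kappa^2/(2\ell^2)},
\end{equation}
we find $\cN=N-2cR+c^2(\ell^2n/2+D/4)$ in the notation of Eq.~\eqref{RND}. Let $u$ be the traffic-weighted mean of $Z^2$ over visible edges and time. Equation~\eqref{core} becomes
\begin{equation}
4N-8cR+c^2(D+2\ell^2nu)\ge0\qquad\text{for all }c .
\end{equation}
Hence $4R^2\le N(D+2\ell^2nu)$. Since $\Delta S_{\rm vis}\ge n\Psi(u)$, this proves Eq.~\eqref{CB}.

To compare with the known bound, take $\kappa_{xy}=z_y-z_x$, center $V$ at each time, and let $\ell\to\infty$ at fixed $t$. Then $N\to\var(\int_0^tV_s\,\rmd s)$ and $R\to\int_0^t\cov(V_s,z_s-z_0)\,\rmd s$, while $D$ tends to the mean quadratic variation of $z$. In a steady state at long times, these are the ingredients of the bounds in Refs.~\cite{DGS,SDG}. The prefactor $\ell^{-2}$ vanishes in this limit, and Sec.~\ref{sec:saturation} shows that it must.

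\subsection{Waiting-Time Bounds}\label{sec:waiting}

From here through Sec.~\ref{sec:saturation}, the rates are periodic, the one-period propagator is irreducible, and the system is in its periodic steady state. Constant rates are included. The states are partitioned into at least two mesostates $\alpha,\beta,\dots$, and an edge is visible if it joins different mesostates.

Let $A_{\alpha\beta}$ be the period-averaged observed fluxes. For a \emph{channel} $e=\{\alpha,\beta\}$, put $T_e=A_{\alpha\beta}+A_{\beta\alpha}$ and $J_e=A_{\alpha\beta}-A_{\beta\alpha}$. The total jump rate is $A=\sum_eT_e=1/\mu$, and the entry rate into $\alpha$ is $A_\alpha=\frac12\sum_{e\ni\alpha}T_e$. Let $u_e$ be the traffic-weighted mean of $Z^2$ over one period and over the edges of $e$, and define
\begin{equation}
\bar u=\frac1A\sum_eT_eu_e,\qquad \bar u_\alpha=\frac1{2A_\alpha}\sum_{e\ni\alpha}T_eu_e .
\end{equation}
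Jensen's inequality gives
\begin{equation}
\sigma\ge\sigma_{\rm vis}\ge\sum_eT_e\Psi(u_e)\ge A\Psi(\bar u),\qquad (J_e/T_e)^2\le u_e<1 .
\label{jensen}
\end{equation}

Let $\E$ denote the average over the jumps of a long record. Under $\E$ the sequence $(t_k)$ is stationary, and computing $\E$ requires neither the period nor the phase of the driving. Take constant weights, one discount $|\gamma|<1$ on all visible edges, and an infinite horizon in Eq.~\eqref{F}. Integrated over one period, the variance lemma has no boundary terms (Appendix~\ref{app:lemma}). Equation~\eqref{edge} then gives, for weights that depend only on mesostates,
\begin{equation}
4A(1-\gamma^2)\,\E\big[(F-m)^2\big]\ \ge\ \sum_eT_e(1-u_e)K_e .
\label{periodic}
\end{equation}

\emph{Serial correlations.---}Take $V=1$, $w=0$, and a constant $m$. Then $F_{\tau_k}=\sum_{j\ge0}\gamma^jt_{k+j}$, so
\begin{equation}
\E F=\frac{\mu}{1-\gamma},\qquad \var F=\frac{\mu^2\cF(\gamma)}{1-\gamma^2}.
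\end{equation}
Here $K=2(1+\gamma)(1-\gamma)^2m^2$, and Eq.~\eqref{periodic} reads $\E[(F-m)^2]\ge\theta m^2$ with $\theta=(1-\gamma)(1-\bar u)/2<1$. The choice $m=\E F/(1-\theta)$ gives $\var F\ge(\E F)^2\,\theta/(1-\theta)$, that is,
\begin{equation}
\cF(\gamma)\ \ge\ \frac{1-\bar u}{1+\nu\bar u}.
\label{conI}
\end{equation}
Solving for $\bar u$ and using Eq.~\eqref{jensen} proves Eq.~\eqref{WT}.

\emph{Dwell times in one mesostate.---}Let $\mu_\alpha$ and $C_\alpha$ be the mean and the squared coefficient of variation of the dwell time in $\alpha$. Take $\gamma=0$, $w=0$, and $V$ the indicator of $\alpha$. Let $m_{xy}=m$ for jumps into $\alpha$ and $m_{xy}=0$ otherwise. Then $K_e=m^2$ on channels touching $\alpha$ and $K_e=0$ elsewhere. The same argument, now with $\theta=(1-\bar u_\alpha)/2$ and averages over entries into $\alpha$, gives
\begin{equation}
C_\alpha\ \ge\ \frac{1-\bar u_\alpha}{1+\bar u_\alpha}.
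\label{conII}
\end{equation}

Two members of this family have precursors. The expressions in Eq.~\eqref{conI} at $\gamma=0$ and $\gamma\to1$ arise from the steady-state bounds of Pietzonka and Coghi [Eqs.~(40) and (30) of Ref.~\cite{PC}] when the dissipation is sent to infinity at fixed bias of the visible edge. The constraint $\cF\ge1-\bar u$ on the Fano factor of the jump count, which is the limit $\gamma\to1$, is also contained in Ref.~\cite{BSM}.

\emph{Example.---}Consider the uniform four-state ring of Ref.~\cite{SDG} with edge bias $Z$, observed through two mesostates of two adjacent states each. Set the escape rate of each state to one. Then $A_\alpha=1/4$ and $\mu_\alpha=2$, and the mean exit times from the two states of a mesostate add up to $12/(3+Z^2)$. Equation~\eqref{readout} gives $C_\alpha=(3-Z^2)/(3+Z^2)$, and hence $\sigma\ge A\Psi(Z^2/3)$. Any periodically driven system with these dwell-time statistics dissipates at least this much, although the signal carries no current.

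\section{Saturation and Limits of Inference}\label{sec:saturation}

\subsection{Removing Hidden Dissipation}

Esposito and Parrondo showed that a time-dependent pump with an intermediate state can imitate a Poissonian transition reversibly \cite{EP}. We need their observation in the following form, which we prove in Appendix~\ref{app:pump}.

\emph{Pump lemma.---}Take an irreducible stationary MJP with constant rates and a partition into mesostates. There are periodically driven MJP with the same mean observed fluxes whose \emph{total} entropy production rate tends to the \emph{visible} rate $\sigma_{\rm vis}$ of the original. Along this sequence, $\cF(\gamma)$, $\mu_\alpha$, $C_\alpha$, the long-time variances of occupation times, and all multi-time probabilities of the mesostates converge to those of the original.

Consequently, a continuous function of these statistics that bounds $\sigma$ from below under all periodic driving cannot exceed $\sigma_{\rm vis}$ for a process with constant rates.

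\subsection{Least Dissipation Compatible with the Data}

Prescribe fluxes $A_{\alpha\beta}$ on a connected graph of mesostates. They must be positive in both directions on each channel and balanced at each mesostate. In addition prescribe one of the following:
\begin{itemize}
\item[(I)] a value $\cF(\gamma)>0$ for one $\gamma\in(-1,1)$;
\item[(II)] values $\mu_\alpha>0$ and $C_\alpha>0$ for all $\alpha$, with $\sum_\alpha A_\alpha\mu_\alpha=1$.
\end{itemize}
Following Skinner and Dunkel \cite{SD21}, we ask for the least dissipative model that explains the data, but we now allow driving. Define
\begin{equation}
\sigma^*=\min\Big\{\sum_eT_e\Psi(u_e)\ :\ (J_e/T_e)^2\le u_e<1\Big\},
\label{sigmastar}
\end{equation}
where the minimum is subject to Eq.~\eqref{conI} in case (I), and to Eq.~\eqref{conII} for all $\alpha$ in case (II). Solved for $\bar u$ or $\bar u_\alpha$, these constraints are linear. They hold when all $u_e$ are close to one, and $\Psi$ diverges at one, so the minimum exists.

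\emph{Optimality.---}Every periodically driven MJP with these data has $\sigma\ge\sigma^*$. Conversely, there is a sequence of periodically driven MJP with exactly the prescribed fluxes, whose remaining data converge to the prescribed values, and for which $\sigma\to\sigma^*$.

The lower bound was proved in Sec.~\ref{sec:waiting}. For the converse, take a minimizer $(u_e)$. Appendix~\ref{app:network} constructs networks with constant rates that have the prescribed fluxes, approach the remaining data, and satisfy $\sigma_{\rm vis}=\sum_eT_e\Psi(u_e)$. Applying the pump lemma to each of them completes the proof.

Thus no continuous function of these data gives a better bound. The saturation concerns the true entropy production at any distance from equilibrium, whereas the saturation conditions of Ref.~\cite{SDG} concern the pseudo-entropy production.

In case (I), convexity gives $u_e=\max\{(J_e/T_e)^2,u^*\}$, where $u^*\ge0$ is the smallest level at which Eq.~\eqref{conI} holds. Without mean currents, $\sigma^*\mu$ is the right-hand side of Eq.~\eqref{WT}. In case (II) with two mesostates,
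\begin{equation}
\sigma^*=A\,\Psi\!\left(\frac{1-C}{1+C}\right),\qquad C=\min(C_1,C_2).
\end{equation}

The correlation bound~\eqref{CB} is also sharp. Take a two-state signal $V=\pm1$, let $\kappa$ be the value of $V$ after the jump, and put $\gamma=1-\ell^{-2}$. Then $\kappa_kF_{\tau_k}=\sum_{j\ge0}(-\gamma)^jt_{k+j}$. As $t\to\infty$,
\begin{equation}
\frac Rn\to\frac{\mu}{1+\gamma},\qquad \frac Nn\to\mu^2\,[\cF(-\gamma)+\nu],\qquad \frac Dn=\frac2{1+\gamma}.
\end{equation}
The argument of $\Psi$ in Eq.~\eqref{CB} therefore tends to $[1-\cF(-\gamma)]/[1+\cF(-\gamma)/\nu]$. This is Eq.~\eqref{WT} with discount $-\gamma$, which is optimal. In particular, letting $\cF(-\gamma)\uparrow1$ shows that the prefactor $\ell^{-2}$ in Eq.~\eqref{CB} cannot be increased for any $\ell\ge1$.

\subsection{Failure of the Undiscounted Bound}\label{sec:failure}

For constant rates and constant state functions $V$ and $z$, the transient correlation bound of Ref.~\cite{SDG} reads, in our notation,
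\begin{equation}
\frac{4\cR_0^2}{\var\big(\int_0^tV_\tau\,\rmd\tau\big)}-t\mathcal D_t+2[\var(z_t)-\var(z_0)]
\le\int_0^t\rmd\tau\sum_{x<y}T_{xy}Z_{xy}^2\,(z_x+z_y-2\langle z_\tau\rangle)^2,
\label{old}
\end{equation}
where
\begin{equation}
\cR_0=\int_0^t\rmd\tau\,[\cov(V_t,z_\tau)-\cov(V_\tau,z_\tau)],\qquad
t\mathcal D_t=\int_0^t\rmd\tau\sum_{x<y}T_{xy}(z_x-z_y)^2 .
\end{equation}
For $V=z=\pm1$ the right-hand side is at most $8\Delta S_{\rm tot}$.

In Appendix~\ref{app:counter} we construct periodically driven two-state signals with a given jump rate $A$ and with $\sigma\to0$. Along this sequence $\var(z)\to1$ and the long-time variance $S=\lim_{t\to\infty}t^{-1}\var(\int_0^tV_\tau\,\rmd\tau)$ tends to $1/(4A)$. The long-time rate of the left-hand side of Eq.~\eqref{old} is $4\var(z)^2/S-4A$, which tends to $12A$. Hence Eq.~\eqref{old} is false under driving, and remains false if its right-hand side is multiplied by any constant.

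\section{Response to a State-Dependent Protocol Speed}\label{sec:response}

The pump lemma shows that hidden dissipation requires an additional experiment. Let $O=F_0$, with $\gamma\equiv1$ and antisymmetric $w$, be any sum of a current and a density. Given a bounded function $z_x(\tau)$ that is differentiable in time, perturb the rates as
\begin{equation}
r_{xy}(\tau)\to[1+\epsilon z_x(\tau)]\,r_{xy}(\tau),\qquad \cR=\partial_\epsilon\langle O\rangle\big|_{\epsilon=0}.
\end{equation}
This perturbation needs no access to microscopic rates. In laboratory time $s$, advance the clock $\tau$ of the protocol at speed $\rmd\tau/\rmd s=1/[1+\epsilon z_{x}(\tau)]$, where $x$ is the current state. Record $O$ against $\tau$ until $\tau=t$. Per unit of $\tau$, the rates are then the perturbed ones. If $z$ depends only on the mesostate, the feedback uses only the observed signal.

Differentiating Eq.~\eqref{backward} with respect to $\epsilon$ and using the master equation gives $\cR=\int_0^t\rmd\tau\sum_{x\ne y}a_{xy}z_xg_{xy}$. Since $g$ is now antisymmetric,
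\begin{equation}
2\cR=\int_0^t\rmd\tau\sum_{x<y}T_{xy}\big[z_x-z_y+Z_{xy}(z_x+z_y)\big]g_{xy}.
\end{equation}
The bracket is, up to sign, the integrand of the auxiliary integral used for the correlation bound in Ref.~\cite{SDG}. The variance lemma gives $\var(O)\ge\int_0^t\rmd\tau\sum_{x<y}T_{xy}g_{xy}^2$. We apply the Cauchy-Schwarz inequality, as in fluctuation-response inequalities \cite{DS20}, and expand the square of the bracket. The cross term is $-2B$, where
\begin{equation}
B=\int_0^t\rmd\tau\sum_{x<y}T_{xy}Z_{xy}(z_y^2-z_x^2)=\Big\langle z_t^2-z_0^2-\int_0^t\rmd\tau\,\partial_\tau z_\tau^2\Big\rangle .
\end{equation}
The second equality follows from the master equation, and $\partial_\tau$ acts on the explicit time dependence. For arbitrary driving we obtain
\begin{equation}
\frac{4\cR^2}{\var(O)}-t\mathcal D_t+2B\ \le\ \int_0^t\rmd\tau\sum_{x<y}T_{xy}Z_{xy}^2(z_x+z_y)^2\ \le\ 2\max|z|^2\,\Delta S_{\rm tot}.
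\label{resp}
\end{equation}

The three families of Ref.~\cite{SDG} are special cases.
\begin{itemize}
\item \emph{CTUR.} Let $z=1$ and $O=J_t-c\rho_t$, with a current $J_t$, a density $\rho_t$, and rates and weights that depend smoothly on $v\tau$. Rescaling time gives $\cR=\hat\Lambda\langle J_t\rangle-c(\hat\Lambda-1)\langle\rho_t\rangle$ with $\hat\Lambda=t\partial_t-v\partial_v$. Since $\mathcal D_t=B=0$, Eq.~\eqref{resp} is the driven CTUR.
\item \emph{Transport bound.} Let $z=1$ and $V_x=-\sum_yr_{xy}w_{xy}$. Then $h=0$, so $\cR$ is the mean of the current with weights $w$, and $\var(O)$ is its mean quadratic variation.
\item \emph{Correlation bound.} Let the rates and $V$ be constant, $w=0$, and $z_x(\tau)=z_x-\langle z_\tau\rangle$. Equation~\eqref{backward} gives $\sum_yr_{xy}g_{xy}=\langle V_t\,|\,x_\tau=x\rangle-V_x$. Hence $\cR=\cR_0$ and $B=\var(z_t)-\var(z_0)$, which is Eq.~\eqref{old}.
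\end{itemize}
This identifies what goes wrong in Sec.~\ref{sec:failure}. The numerator of the correlation bound is a response, and its reduction to a covariance relies on constant rates.

\section{Outlook}\label{sec:outlook}

The correlation bound has two extensions to driven jump processes. Equation~\eqref{resp} retains hidden dissipation but needs a response measurement. Equations~\eqref{CB} and \eqref{master} need only the recorded trajectories and bound the dissipation on visible edges. For the waiting-time data considered here, the resulting bounds are the best possible.

We assumed finitely many states that are even under time reversal, a protocol that does not react to the trajectory (apart from the perturbation in Sec.~\ref{sec:response}), and detection of every visible jump. Optimality was proved at long times and is approached with growing networks and increasingly fast driving. If the rates are known to be constant, bounds that include hidden dissipation \cite{DGS,SDG,SD21,PC} can be much larger. It remains open to find the least dissipation compatible with $\cF(\gamma)$ for all $\gamma$ at once, or with the full waiting-time distribution.

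\appendix

\section{Proofs and Derivations}\label{app}

\subsection{Proof of the Variance Lemma}\label{app:lemma}

Between jumps $\partial_\tau F_\tau=-V_{x_\tau}$, and at a jump $F_{\tau-}=w_{xy}+\gamma_{xy}F_\tau$. Conditioning on what happens in $[\tau,\tau+\rmd\tau]$ gives Eq.~\eqref{backward}. For $H_x=\langle F_\tau^2\,|\,x_\tau=x\rangle$ it gives
\begin{equation}
-\partial_\tau H_x=2V_xh_x+\sum_{y\ne x}r_{xy}\big(w_{xy}^2+2w_{xy}\gamma_{xy}h_y+\gamma_{xy}^2H_y-H_x\big).
\end{equation}
The conditional variance $q_x=H_x-h_x^2$ therefore obeys $-\partial_\tau q_x=\sum_{y\ne x}r_{xy}(g_{xy}^2+\gamma_{xy}^2q_y-q_x)$. With the master equation,
\begin{equation}
-\frac{\rmd}{\rmd\tau}\sum_xp_xq_x=\sum_{x\ne y}a_{xy}\big[g_{xy}^2-(1-\gamma_{xy}^2)q_y\big].
\label{balance}
\end{equation}
By the Markov property at the jump times,
\begin{equation}
\Big\langle\sum_k(1-\gamma_k^2)(F_{\tau_k}-m_k)^2\Big\rangle=\int_0^t\rmd\tau\sum_{x\ne y}a_{xy}(1-\gamma_{xy}^2)\big[q_y+(h_y-m_{xy})^2\big].
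\label{palm}
\end{equation}
Integrate Eq.~\eqref{balance} using $q_x(t)=0$, and add Eq.~\eqref{palm}. The terms containing $q_y$ cancel. The law of total variance, $\var(F_0)=\sum_xp_x(0)q_x(0)+\var[h_{x_0}(0)]$, then gives Eq.~\eqref{lemma}.

In the periodic setting, irreducibility implies that the time until the next visible jump has an exponential tail, uniformly in the starting state and phase. For $|\gamma|<1$ the infinite-horizon $F$ thus has bounded conditional moments. The functions $h$ and $q$ are periodic and satisfy the same differential equations. The left-hand side of Eq.~\eqref{balance} integrates to zero over a period. Hence $A(1-\gamma^2)\E[(F-m)^2]$ equals the period average of the integrand in Eq.~\eqref{lemma}, as used in Eq.~\eqref{periodic}.

\subsection{Networks with Minimal Visible Dissipation}\label{app:network}

Let $V=1$ and $w=0$. In case (II) set $\gamma=0$, so that $\nu=1$. Over the $k$th waiting interval, $\int2F_\tau\,\rmd\tau=t_k^2+2\sum_{j\ge1}\gamma^jt_kt_{k+j}$. Averaging gives
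\begin{equation}
\text{(I)}\quad 2\sum_xp_xh_x=A\mu^2\Big[\cF(\gamma)+\frac1\nu\Big],\qquad
\text{(II)}\quad 2\sum_{x\in\alpha}p_xh_x=A_\alpha\mu_\alpha^2(1+C_\alpha).
\label{readout}
\end{equation}
Also $\sum_{x\in\alpha}p_x=A_\alpha\mu_\alpha$. Under periodic driving the same identities hold with the left-hand sides averaged over a period.

We prescribe balanced fluxes $a_{xy}$ and values $h_x$, and define
\begin{equation}
p_x=-\sum_{y\ne x}a_{xy}g_{xy}.
\label{design}
\end{equation}
If these numbers are positive and sum to one, the rates $r_{xy}=a_{xy}/p_x$ have steady state $p$. Equation~\eqref{design} is then the stationary backward equation $L_\gamma h=-1$, where $(L_\gamma\phi)_x=\sum_yr_{xy}(\gamma_{xy}\phi_y-\phi_x)$. For $|\gamma|<1$, visible jumps recur indefinitely, so $e^{sL_\gamma}\to0$ and $L_\gamma$ is invertible. Thus $h$ is indeed the conditional mean of $F$.

\emph{Visible edges.---}For each channel $e=\{\alpha,\beta\}$ create two edges from $\alpha$ to $\beta$, with biases $\pm\sqrt{u_e}$ and traffics $(T_e\pm J_e/\sqrt{u_e})/2$. Omit an edge of zero traffic, and use a single unbiased edge if $u_e=0$. This reproduces $T_e$ and $J_e$, and gives $\sigma_{\rm vis}=\sum_eT_e\Psi(u_e)$.

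Give each edge its own two end states, which we call \emph{ports}. For a port $x$ with partner $\bar x$, write $T_x=T_{x\bar x}$ and let $Z_x=Z_{\bar xx}=-Z_{\bar x}$ be the inward bias. The net visible inflow at $x$ is $T_xZ_x$. These inflows sum to zero over the ports of each mesostate. For a port in $\alpha$ set
\begin{equation}
h_x=b_\alpha\frac{1+\nu Z_x}{1-\gamma},\qquad
b_\alpha=\frac{\mu}{1+\nu\bar u}\ \text{ in (I)},\qquad b_\alpha=\frac{\mu_\alpha}{1+\bar u_\alpha}\ \text{ in (II)}.
\end{equation}
In both cases $g_{x\bar x}=\gamma h_{\bar x}-h_x=-b_\alpha(1+Z_x)$.

\emph{Hidden edges.---}Within each mesostate, choose flows $f_{xy}\ge0$ from ports with $Z_x>0$ to ports with $Z_y<0$ that balance the visible inflows. Realize each positive flow by a chain of $M\ge2$ hidden edges, with forward flux $2f_{xy}$ and backward flux $f_{xy}$, and interpolate $h$ linearly along it. The chain acts as a nearly deterministic delay, like the long hidden paths in the optimal networks of Ref.~\cite{PC}. To make the network connected, also join every two ports of a mesostate by an edge with flux $1/M$ in each direction. All fluxes are now balanced.

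Since $h$ increases with $Z$, we have $h_x>h_y$ on each chain. Equation~\eqref{design} assigns each interior state the positive weight $f_{xy}(h_x-h_y)/M$. A port receives
\begin{equation}
p_x=\tfrac12b_\alpha T_x(1-Z_x^2)+O(1/M),
\end{equation}
which is positive for large $M$. Summing Eq.~\eqref{design} over a mesostate gives, exactly,
\begin{equation}
\sum_{x\in\alpha}p_x=\sum_{\text{ports in }\alpha}\Big[\tfrac12b_\alpha T_x(1-Z_x^2)+T_xZ_xh_x\Big]=b_\alpha A_\alpha(1+\nu\bar u_\alpha).
\end{equation}
Thus $p$ is normalized in both cases, and in case (II) the mean dwell times are the prescribed ones.

\emph{Second moments.---}As $M\to\infty$, a chain contributes $f_{xy}(h_x^2-h_y^2)$ to $2\sum ph$. Hence
\begin{align}
2\sum_{x\in\alpha}p_xh_x\ \to\ &\sum_{\text{ports in }\alpha}T_x\big[b_\alpha(1-Z_x^2)h_x+Z_xh_x^2\big]\nonumber\\
&=\frac{b_\alpha^2}{1-\gamma}\sum_{\text{ports in }\alpha}T_x\Big[1+\nu Z_x^2+\tfrac12\nu(\nu-1)Z_x^3\Big],
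\end{align}
where we used $1/(1-\gamma)=(1+\nu)/(2\nu)$ and $\sum T_xZ_x=0$. In case (II) the cubic term vanishes because $\nu=1$. In case (I) it cancels between partners when we sum over $\alpha$. Equation~\eqref{readout} now gives
\begin{equation}
\text{(I)}\quad\cF(\gamma)\to\frac{1-\bar u}{1+\nu\bar u},\qquad
\text{(II)}\quad C_\alpha\to\frac{1-\bar u_\alpha}{1+\bar u_\alpha},
\end{equation}
which are the equality cases of Eqs.~\eqref{conI} and \eqref{conII}.

\emph{Slack constraints.---}If a prescribed value is larger than this limit, pick a port $x$ in the mesostate concerned (any port in case (I)). Move a fixed weight $p_*<p_x$ to a new state $x_*$ of the same mesostate, joined to $x$ with flux $f$ in both directions. Equation~\eqref{design} remains valid with $h_{x_*}=h_x+p_*/f$ and all other values unchanged. This raises $2\sum ph$ by $2p_*^2/f$, which can be any positive number. It changes neither the observed fluxes, nor the mesostate probabilities, nor $\sigma_{\rm vis}$.

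\subsection{Proof of the Pump Lemma}\label{app:pump}

Let the original process have state set $X$, steady state $p$, rates $r$, and fluxes $a$. Orient its hidden edges $(x_i,y_i)$, $i=1,\dots,I$, so that $j_i=a_{x_iy_i}-a_{y_ix_i}\ge0$. Replace edge $i$ by a new state $s_i$ in the same mesostate. As in Ref.~\cite{RSJ}, we prescribe periodic probabilities and fluxes and define the rates as their ratios.

\emph{Protocol.---}Divide a period of length $\Delta$ into $2I+1$ equal stages. The fluxes are constant within a stage, and we specify their integrals over it.
\begin{itemize}
\item In stage $0$, each visible transition $x\to y$ carries $\Delta a_{xy}$.
\item In stage $2i-1$, $x_i\to s_i$ carries $1+\Delta j_i$ and $s_i\to x_i$ carries $1$.
\item In stage $2i$, $s_i\to y_i$ carries $1+\Delta j_i$ and $y_i\to s_i$ carries $1$.
\end{itemize}
All other fluxes vanish. Start from $p_{s_i}(0)=\Delta a_{y_ix_i}$ and $p_x(0)=p_x[1-\sum_ip_{s_i}(0)]$. Then $p_{s_i}$ rises to $\Delta a_{x_iy_i}$ and returns to its initial value. On $X$ we have $p_x(\tau)=p_x+O(\Delta)$, and $p_x(\tau)$ is periodic because the original fluxes are balanced.

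For small $\Delta$ this defines admissible rates with an irreducible one-period propagator. The mean visible fluxes and the visible biases are those of the original. The entropy production rate is
\begin{equation}
\sigma=\sigma_{\rm vis}+2\sum_ij_i\ln(1+\Delta j_i)\ \to\ \sigma_{\rm vis}\qquad(\Delta\to0).
\end{equation}

\emph{One-period propagator.---}Each pump stage is a two-state process in which the integrated rate out of $s_i$ is at least $1/(\Delta a_{x_iy_i})$. The dependence on the starting state within the pair is therefore exponentially small in $1/\Delta$. From either state of the pair, the probability of ending in $s_i$ is thus $\Delta r_{x_iy_i}+O(\Delta^2)$ in stage $2i-1$, and $\Delta r_{y_ix_i}+O(\Delta^2)$ in stage $2i$.

Let $(U\phi)_x=\langle\Gamma(0,\Delta)\,\phi_{x_\Delta}\,|\,x_0=x\rangle$, and let $\|\cdot\|$ be the maximum norm. Composing the stages gives, for $x\in X$,
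\begin{align}
(U\phi)_{s_i}&=\phi_{x_i}+O(\Delta)\|\phi\|,\nonumber\\
(U\phi)_x&=\phi_x+\Delta(L_\gamma\phi)_x+\Delta\sum_{i:\,y_i=x}r_{y_ix_i}(\phi_{s_i}-\phi_{x_i})+O(\Delta^2)\|\phi\|,
\label{U}
\end{align}
where $L_\gamma$ belongs to the original process.

\emph{Discounted statistics.---}Let $V$ depend only on the mesostate, $w=0$, and $|\gamma|<1$. The periodic conditional mean satisfies $h(0)=Uh(0)+\Delta V+O(\Delta^2)$. By Eq.~\eqref{U},
\begin{equation}
h_{s_i}(0)-h_{x_i}(0)=O(\Delta)(1+\|h(0)\|),\qquad L_\gamma h(0)+V=O(\Delta)(1+\|h(0)\|)\ \text{ on }X .
\label{est}
\end{equation}
Because $L_\gamma$ is invertible, $h(0)$ stays bounded and converges on $X$ to $-L_\gamma^{-1}V$.

Starting from $x\in X$ at any phase, the probability of making a visible jump or of ending the period elsewhere is $O(\Delta)$. For an incomplete pump stage this follows from $p_{s_i}=O(\Delta)$, since $p_x$ is bounded below. Hence $h_x(\tau)=h_x(0)+O(\Delta)$ on $X$. The states $s_i$ have weight $O(\Delta)$ and bounded $h$. The period averages in Eq.~\eqref{readout} therefore converge, and so do $\cF(\gamma)$, $\mu_\alpha$, and $C_\alpha$.

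\emph{Occupation times.---}The mesostate probabilities of the driven process are constant in time, since the visible fluxes are balanced at each mesostate. Take $\gamma=1$ and subtract from $V$ its mean. For fixed $\Delta$ the process mixes exponentially, so $h_x(\tau)=\int_\tau^\infty\langle V_s\,|\,x_\tau=x\rangle\,\rmd s$ exists and has mean zero. The long-time variance is the period average of $2\sum_xp_xV_xh_x$.

Equation~\eqref{est} still holds, and $\sum_{x\in X}p_xh_x(0)=O(\Delta)\|h(0)\|$. The kernel of $L_1$ consists of the constants, so these relations again force $h(0)$ to converge on $X$ to the original solution. The long-time variance converges as well.

\emph{Multi-time probabilities.---}Keep $\gamma=1$ and extend functions on $X$ by $\phi_{s_i}=\phi_{x_i}$. By Eq.~\eqref{U}, $U\phi$ differs from the extension of $e^{\Delta L_1}\phi$ by $O(\Delta^2)\|\phi\|$ in the norm $L^1(p(0))$. In this norm $U$ is a contraction, so the error accumulated over a fixed time is $O(\Delta)$. Multiplication by a mesostate indicator commutes with the extension. Rounding an observation time to a multiple of $\Delta$ changes the observed mesostate with probability $O(\Delta)$. All multi-time probabilities therefore converge.

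\subsection{Counterexample to the Undiscounted Bound}\label{app:counter}

Use the ports and hidden edges of Appendix~\ref{app:network} for two mesostates, with $J_e=0$, $T_e=A$, and any $u\in(0,1)$. Each mesostate has two ports, with $T_x=A/2$ and $Z_x=\pm\sqrt u$. Now take $V=\pm1$ on the two mesostates and $\gamma=1$. On the ports set
\begin{equation}
h_x=\frac{V_x}{4A}\Big(1+\frac{Z_x}{u}\Big),
\end{equation}
interpolate linearly along the chains, and define $p_xV_x=-\sum_ya_{xy}(h_y-h_x)$.

A visible jump has $h_{\bar x}-h_x=-V_x/(2A)$. The ports therefore have weight $T_x(1-Z_x)/(4A)+O(1/M)>0$. The chain states have positive weight because $Vh$ decreases along each chain. The total weight of a mesostate is
\begin{equation}
\sum_{\text{ports in }\alpha}\Big[\frac{T_x(1-Z_x)}{4A}+T_xZ_xV_xh_x\Big]=\frac14+\frac14=\frac12 .
\end{equation}
Thus $p$ is a normalized steady state with $\langle V\rangle=0$ and $L_1h=-V$. By flux balance, the long-time variance is
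\begin{equation}
S=2\sum_xp_xV_xh_x=\sum_{x\ne y}a_{xy}(h_y-h_x)^2=\frac1{4A}+O(1/M),
\end{equation}
while $\sigma_{\rm vis}=A\Psi(u)$. Choose first $u$ small, then $M$ large, and then apply the pump lemma with $\Delta$ small. This gives the sequence used in Sec.~\ref{sec:failure}.

\end{document}
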